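# A short proof of the stochastic Delort theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak and Maurelli proved that the two-dimensional Euler equation with transport noise has a weak solution for every initial vorticity that is a non-negative measure in $H^{-1}$. We give a short proof that uses no existence theory for partial differential equations. Point vortices solve the equation exactly. One application of Itô's formula to their Hamiltonian shows both that they never collide and that their limits have finite energy. The proof needs fewer assumptions on the noise and gives a stronger energy bound.

## 1. Introduction

### 1.1 The theorem

On the torus $\mathbb T^2=\mathbb R^2/(2\mathbb Z)^2$ consider
$$d\xi+u\cdot\nabla\xi\,dt+\sum_{k\ge1}\sigma_k\cdot\nabla\xi\circ dW^k=0,\qquad u=K*\xi. \tag{1}$$
Here $K=-\nabla^\perp g$, where $-\Delta g=\delta_0-\frac14$. The proof works equally for $-K$, so sign conventions do not matter. We fix the additive constant so that $g\ge0$, and put $g(0)=+\infty$.

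Write $|x|$ for the distance from $x$ to $0$ in $\mathbb T^2$. The function $g$ is even and smooth away from $0$. Near $0$, the function $g+\frac1{2\pi}\log|x|$ has constant Laplacian and is therefore smooth. Hence $g:\mathbb T^2\to[0,\infty]$ is continuous and integrable, and there is an absolute constant $C_0$ with
$$|x|\,|\nabla g(x)|+|x|^2\,|D^2g(x)|\le C_0\qquad(x\ne0). \tag{2}$$

For a measure $\xi$, the nonlinear term is defined by Schochet's symmetrisation [S1]:
$$\langle u\cdot\nabla\xi,\varphi\rangle:=-\langle\xi\otimes\xi,F_\varphi\rangle,\qquad F_\varphi(x,y)=\tfrac12K(x-y)\cdot\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\mathbf 1_{x\ne y}.$$
The function $F_\varphi$ is continuous off the diagonal, and $|F_\varphi|\le C\|\varphi\|_{C^2}$ by (2).

Brzeźniak and Maurelli make the following assumptions.

- **(A.1)** The $\sigma_k$ are divergence-free, mean-zero $C^1$ vector fields with $\sum_k\|\sigma_k\|_{C^1}^2<\infty$.
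- **(A.2)** $\sum_k\sigma_k(x)\otimes\sigma_k(x)=cI$ for a constant $c\ge0$.
- **(A.3)** $\sum_k\sigma_k(x)\otimes\partial_l\sigma_k(x)=0$ for $l=1,2$.

By a *stochastic basis* we mean a filtered probability space satisfying the usual conditions, with independent $(\mathcal F_t)$-Brownian motions $W^1,W^2,\dots$.

**Theorem 1** ([BM, Theorem 3.1]). *Assume (A.1)–(A.3). Let $M,T>0$, and let $\mu_0\in H^{-1}$ be a non-negative measure of mass at most $M$. On some stochastic basis there is a progressively measurable process $\xi$, with weak-$\ast$ continuous paths in the non-negative measures of mass at most $M$, such that $\mathbb E\int_0^T\|\xi_t\|_{H^{-1}}^2dt<\infty$ and, almost surely, for all $t\le T$,*
$$\xi_t=\mu_0-\int_0^tu_s\cdot\nabla\xi_s\,ds-\sum_k\int_0^t\sigma_k\cdot\nabla\xi_s\,dW^k_s+\frac c2\int_0^t\Delta\xi_s\,ds\quad\text{in }H^{-4}. \tag{3}$$

### 1.2 What is new

Our proof uses only Lipschitz bounds on the noise, so we give it in that generality. Let $b,\sigma_1,\sigma_2,\dots$ be vector fields with
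$$\sup_x\sum_k|\sigma_k(x)|^2<\infty,\quad\ \sum_k|\sigma_k(x)-\sigma_k(y)|^2\le L|x-y|^2,\quad\ |b(x)-b(y)|\le L|x-y|. \tag{L}$$
Put $\mathcal A\varphi=b\cdot\nabla\varphi+\frac12\sum_kD^2\varphi(\sigma_k,\sigma_k)$. For Theorem 1 one takes $b=0$, and then $\mathcal A=\frac c2\Delta$.

Let $\mathcal M_m$ be the set of non-negative measures of mass $m$. It is compact and metrisable in the weak-$\ast$ topology. For $\mu\in\mathcal M_m$ and $\varphi\in C^2(\mathbb T^2)$, define
$$B_\varphi(\mu)=\langle\mu\otimes\mu,F_\varphi\rangle+\langle\mu,\mathcal A\varphi\rangle,\qquad S^k_\varphi(\mu)=\langle\mu,\sigma_k\cdot\nabla\varphi\rangle,$$
and the energy
$$\mathcal E(\mu)=\iint g(x-y)\,\mu(dx)\,\mu(dy)\in[0,\infty].$$
The energy is comparable to $\|\mu\|_{H^{-1}}^2$ (Lemma 3).

**Theorem 2.** *Assume (L). Let $m>0$ and $\mu_0\in\mathcal M_m\cap H^{-1}$. On some stochastic basis there is a continuous adapted $\mathcal M_m$-valued process $(\xi_t)_{t\ge0}$ with $\xi_0=\mu_0$ such that, for every smooth $\varphi$, almost surely,*
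$$\langle\xi_t,\varphi\rangle=\langle\xi_0,\varphi\rangle+\int_0^tB_\varphi(\xi_s)\,ds+\sum_k\int_0^tS^k_\varphi(\xi_s)\,dW^k_s\qquad(t\ge0). \tag{4}$$
*Moreover, for every $T>0$,*
$$\mathbb E\sup_{t\le T}\mathcal E(\xi_t)\le\Lambda_T:=\mathcal E(\mu_0)+C_0m^2\big(LT+2\sqrt{LT}\big). \tag{5}$$

To my knowledge, the only previous proof of Theorem 1 is the one in [BM]. The two proofs compare as follows.

| Step | In [BM] | Here |
|---|---|---|
| Approximate solutions | Well-posedness of the stochastic Euler equation for bounded vorticity [BFM] | A finite-dimensional SDE |
| Energy bound | An SPDE for the velocity, a regularised Itô formula in $L^2$, cancellations from (A.2) and (A.3), Gronwall's lemma | The finite-dimensional Itô formula and (2) |
| Compactness | An Aubin–Lions type lemma and the Skorokhod–Jakubowski theorem on a non-metrisable space | Kolmogorov's criterion for real processes and Prokhorov's theorem |
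| Limit equation | Transfer to a new probability space and Riemann-sum approximation of the stochastic integrals | Weak convergence of martingale identities |

Theorem 2 also improves on Theorem 1. The bound (5) has the supremum inside the expectation and grows at most linearly in $T$. Assumption (A.3) is unnecessary, and so is (A.2) if $\sum_k\|\sigma_k\|_{C^2}^2<\infty$ (Section 4). Whether these two assumptions can be removed is left open in [BM, Remark 2.2].

### 1.3 Related work and credit

The deterministic theorem is due to Delort [De]. Schochet [S2] and Liu and Xin [LX] obtained Delort's solutions as limits of point vortices, and we follow their strategy. The continuity of the nonlinear term at non-atomic measures goes back to [De, S1] and is also used in [BM].

Point vortices with transport noise were introduced in [FGP]. Their mean-field limit for bounded vorticity is treated in [CM1], with a regularised kernel, and in [Ro]. The Itô expansion of the logarithmic energy in terms of increments of the noise appears in [Ro] and [CM2]. Flandoli and Luo [FL] use the Hamiltonian of stochastic vortices to exclude concentration, in a regime where the limit is the deterministic Navier–Stokes equation. We identify the stochastic integral through covariations, a device of Brzeźniak and Ondreját; see [On, HS].

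Existence for $H^{-1}$ data without a sign condition is known for rough Kraichnan noise [CM2, CKP]. Those results rely on a roughness that (A.1) excludes.

The contribution of this note is to combine the ideas above into a proof of Theorem 1 that rests on one elementary estimate. No result from these papers is assumed.

## 2. Preliminaries

We use textbook stochastic calculus [RY, DZ]: existence and uniqueness for SDEs with Lipschitz coefficients, Itô's formula, the Doob and Burkholder–Davis–Gundy inequalities, and Lévy's characterisation of Brownian motion. We also use Prokhorov's theorem and the following two facts.

**Kolmogorov's criterion** [RY, Chapter XIII, §1]. Let $Y^N$ be continuous real processes with uniformly bounded initial values. Suppose that for each $T$ we have $\mathbb E|Y^N_t-Y^N_s|^4\le C_T|t-s|^2$ for all $N$ and all $s,t\le T$. Then their laws are tight on $C([0,\infty);\mathbb R)$.

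**The mapping theorem** [Bi, Theorems 2.7 and 3.5]. Let $\nu_n\to\nu$ weakly, for probability measures on a metric space. Let $f$ be a real Borel function that is continuous at $\nu$-almost every point, with $\sup_n\int f^2d\nu_n<\infty$. Then $f\in L^1(\nu)$ and $\int f\,d\nu_n\to\int f\,d\nu$.

The next two lemmas are classical.

**Lemma 3.** *There is an absolute constant $C$ such that $C^{-1}\|\mu\|_{H^{-1}}^2\le\mathcal E(\mu)\le C\|\mu\|_{H^{-1}}^2$ for all $\mu\in\mathcal M_m$, infinite values allowed.*

*Proof.* Write $\hat\mu(n)=\int e^{-i\pi n\cdot x}\mu(dx)$. Let $p_s\ge0$ be the heat kernel of $\mathbb T^2$, and put $g_s=p_s*g\ge0$. This function is smooth, so
$$\iint g_s(x-y)\,\mu(dx)\mu(dy)=\tfrac14\sum_{n\in\mathbb Z^2}e^{-\pi^2|n|^2s}\,\hat g(n)\,|\hat\mu(n)|^2 .$$
Here $\hat g(0)>0$ and $\hat g(n)=(\pi|n|)^{-2}$ for $n\neq0$, so $\hat g(n)$ is comparable to $(1+|n|^2)^{-1}$.

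Since $\partial_sg_s=\frac14-p_s\le\frac14$, the function $g_s-s/4$ increases as $s\downarrow0$. Its limit is $g$ at every point, because $g$ is integrable and continuous into $[0,\infty]$. Monotone convergence on both sides gives $\mathcal E(\mu)=\frac14\sum_n\hat g(n)|\hat\mu(n)|^2$. ∎

**Lemma 4.** *Let $\varphi$ be smooth. The functions $S^k_\varphi$ and $Q_\varphi:=\sum_k(S_\varphi^k)^2$ are bounded and continuous on $\mathcal M_m$. The function $B_\varphi:\mathcal M_m\to\mathbb R$ is bounded and Borel, and it is continuous at every $\mu$ with $\mathcal E(\mu)<\infty$.*

*Proof.* The map $\mu\mapsto\mu\otimes\mu$ is continuous on $\mathcal M_m$, by the Stone–Weierstrass theorem. By (L), the map $x\mapsto(\sigma_k(x))_k$ is continuous into $\ell^2$. Hence $\mathcal A\varphi$ and
$$q(x,y)=\sum_k(\sigma_k\cdot\nabla\varphi)(x)\,(\sigma_k\cdot\nabla\varphi)(y)$$
are continuous. So $S^k_\varphi(\mu)$, $\langle\mu,\mathcal A\varphi\rangle$ and $Q_\varphi(\mu)=\langle\mu\otimes\mu,q\rangle$ are bounded and continuous in $\mu$.

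The function $F_\varphi$ is the bounded pointwise limit of the continuous functions $F_\varphi(x,y)\min(1,n|x-y|)$. Thus $\mu\mapsto\langle\mu\otimes\mu,F_\varphi\rangle$ is bounded and Borel.

If $\mathcal E(\mu)<\infty$, then $\mu\otimes\mu$ gives no mass to the diagonal, because $g(0)=\infty$. So $F_\varphi$ is continuous at $\mu\otimes\mu$-almost every point. If $\mu_n\to\mu$ in $\mathcal M_m$, the mapping theorem applied to $m^{-2}\mu_n\otimes\mu_n$ gives $\langle\mu_n\otimes\mu_n,F_\varphi\rangle\to\langle\mu\otimes\mu,F_\varphi\rangle$. ∎

Note that the measures $\mu_n$ may have atoms.

## 3. Proof of Theorem 2

### Step 1. Point vortices and their energy

Fix $N\ge2$. On a stochastic basis, take independent $\mathcal F_0$-measurable points $X^1_0,\dots,X^N_0$ with law $\mu_0/m$. Consider the Itô system
$$dX^i=\big(V_i(X)+b(X^i)\big)\,dt+\sum_k\sigma_k(X^i)\,dW^k,\qquad V_i(x)=\frac mN\sum_{j\ne i}K(x_i-x_j), \tag{6}$$
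and its Hamiltonian
$$\mathcal H(x)=\frac{m^2}{N^2}\sum_{i\ne j}g(x_i-x_j)\in[0,\infty].$$
By independence and Lemma 3,
$$\mathbb E\,\mathcal H(X_0)=(1-1/N)\,\mathcal E(\mu_0)<\infty .$$
In particular, the initial points are almost surely distinct.

The drift $V$ is smooth on the open set $\{\mathcal H<\infty\}$ of distinct points. Multiply it by a smooth cutoff that is compactly supported in this set and equals $1$ on the compact set $\{\mathcal H\le R\}$. This gives an SDE with globally Lipschitz coefficients. By pathwise uniqueness, the solutions for different $R$ patch together. They give a solution of (6) up to the time $\tau=\lim_{R\to\infty}\tau_R$, where $\tau_R=\inf\{t:\mathcal H(X_t)\ge R\}$.

Since $g$ is even, $V_i=-\frac N{2m}\nabla_{x_i}^\perp\mathcal H$. Hence $V_i\cdot\nabla_{x_i}\mathcal H=0$, and the singular drift drops out of Itô's formula for $\mathcal H$. Up to time $\tau_R$ we obtain
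$$d\mathcal H(X)=\alpha\,dt+\sum_k\beta_k\,dW^k,$$
where, with the notation $f^{ij}=f(X^i)-f(X^j)$,
$$\alpha=\frac{m^2}{N^2}\sum_{i\ne j}\Big[\nabla g(X^i-X^j)\cdot b^{ij}+\frac12\sum_kD^2g(X^i-X^j)\big(\sigma_k^{ij},\sigma_k^{ij}\big)\Big],$$
$$\beta_k=\frac{m^2}{N^2}\sum_{i\ne j}\nabla g(X^i-X^j)\cdot\sigma_k^{ij}.$$

Only increments of the coefficients appear, because all vortices are driven by the same noise. By (L), these increments compensate the singularities in (2). Using the triangle inequality in $\ell^2$ for the second bound, we get
$$|\alpha|\le C_0m^2L,\qquad\Big(\sum_k\beta_k^2\Big)^{1/2}\le C_0m^2\sqrt L.$$
Doob's $L^2$ inequality now gives
$$\mathbb E\sup_{t\le T\wedge\tau_R}\mathcal H(X_t)\le\mathcal E(\mu_0)+C_0m^2LT+2C_0m^2\sqrt{LT}=\Lambda_T.$$
Therefore $\mathbb P(\tau_R\le T)\le\Lambda_T/R$, and so $\tau=\infty$ almost surely. Letting $R\to\infty$ yields
$$\mathbb E\sup_{t\le T}\mathcal H(X_t)\le\Lambda_T. \tag{7}$$

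Define $\xi^N_t=\frac mN\sum_i\delta_{X^i_t}\in\mathcal M_m$. Since $K$ is odd and $F_\varphi$ vanishes on the diagonal,
$$\frac mN\sum_i\nabla\varphi(X^i)\cdot V_i(X)=\frac{m^2}{N^2}\sum_{i\ne j}F_\varphi(X^i,X^j)=\langle\xi^N\otimes\xi^N,F_\varphi\rangle.$$
Itô's formula for $\frac mN\sum_i\varphi(X^i)$ therefore shows that $\xi^N$ satisfies (4) exactly.

### Step 2. Tightness

Let $P_N$ be the law of $(\xi^N,W)$ on the Polish space
$$\mathcal X=C\big([0,\infty);\mathcal M_m\times\mathbb R^{\mathbb N}\big),$$
with the topology of locally uniform convergence.

Choose smooth functions $\varphi_1,\varphi_2,\dots$ that are dense in $C(\mathbb T^2)$. The map $\mu\mapsto(\langle\mu,\varphi_l\rangle)_l$ is a homeomorphism of $\mathcal M_m$ onto a compact subset of $\mathbb R^{\mathbb N}$. It identifies $\mathcal X$ with a closed subset of a countable product of copies of $C([0,\infty);\mathbb R)$. By Tychonoff's theorem, it suffices to check tightness of each coordinate.

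The law of $W^k$ does not depend on $N$. Since $B_\varphi$ and $Q_\varphi$ are bounded, (4) and the Burkholder–Davis–Gundy inequality give, uniformly in $N$,
$$\mathbb E\,|\langle\xi^N_t-\xi^N_s,\varphi\rangle|^4\le C_{\varphi,T}\,|t-s|^2\qquad(s,t\le T).$$
So $(P_N)$ is tight by Kolmogorov's criterion. By Prokhorov's theorem, $P_N$ converges weakly to some $P$ along a subsequence, which we now fix.

From here on, $(\xi,W)$ denotes the coordinate process on $\mathcal X$. We write $E_N$ and $E$ for expectation under $P_N$ and $P$. By the law of large numbers, $\xi_0=\mu_0$ holds $P$-almost surely.

### Step 3. The limit has finite energy

Define $\mathcal E_R$ like $\mathcal E$, but with the continuous kernel $\min(g,R)$ in place of $g$. The $N$ diagonal terms contribute $Rm^2/N$ to $\mathcal E_R(\xi^N_t)$, so
$$\mathcal E_R(\xi^N_t)\le\mathcal H(X_t)+Rm^2/N.$$
The function $\sup_{t\le T}\mathcal E_R(\xi_t)$ is bounded and continuous on $\mathcal X$. Thus (7) gives
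$$E\sup_{t\le T}\mathcal E_R(\xi_t)=\lim_NE_N\sup_{t\le T}\mathcal E_R(\xi_t)\le\Lambda_T.$$
Monotone convergence as $R\to\infty$ proves (5). In particular, $P$-almost surely, $\mathcal E(\xi_t)<\infty$ for all $t$.

### Step 4. The limit solves the equation

Fix a smooth $\varphi$ and define on $\mathcal X$
$$Z_t=\langle\xi_t-\xi_0,\varphi\rangle-\int_0^tB_\varphi(\xi_s)\,ds.$$
This process is continuous in $t$ and adapted to the coordinate filtration. For fixed $t$, it is a bounded Borel function on $\mathcal X$. By Lemma 4 and dominated convergence in $s$, this function is continuous at every path with $\mathcal E(\xi_s)<\infty$ for all $s$. By Step 3, it is therefore continuous at $P$-almost every point of $\mathcal X$.

Let $Y$ be any one of the processes
$$W^k_t,\qquad W^k_tW^l_t-\delta_{kl}t,\qquad Z_t,\qquad Z_t^2-\int_0^tQ_\varphi(\xi_s)\,ds,\qquad Z_tW^k_t-\int_0^tS^k_\varphi(\xi_s)\,ds. \tag{8}$$
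Since $\xi^N$ satisfies (4), $Y$ is a martingale under $P_N$. So for $s<t$, and for every bounded continuous function $\Phi$ of the path restricted to $[0,s]$,
$$E_N\big[(Y_t-Y_s)\,\Phi\big]=0.$$

Each $Y_t$ is continuous at $P$-almost every point. Also $\sup_NE_NY_t^2<\infty$, because $Z_t$ and the time integrals are bounded and $W^k_t$ has a fixed Gaussian law. By the mapping theorem, $Y_t$ is $P$-integrable and $E[(Y_t-Y_s)\Phi]=0$. By the monotone class theorem, all the processes (8) are martingales under $P$. Being continuous, they remain martingales for the usual augmentation $(\mathcal F_t)$ of the coordinate filtration.

By Lévy's theorem, the first two families in (8) show that the $W^k$ are independent $(\mathcal F_t)$-Brownian motions. The other three show that $Z$ is a martingale with brackets
$$[Z]_t=\int_0^t\sum_kS^k_\varphi(\xi_s)^2\,ds,\qquad[Z,W^k]_t=\int_0^tS^k_\varphi(\xi_s)\,ds.$$
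Expanding the square, we find
$$E\Big|Z_t-\sum_{k\le n}\int_0^tS^k_\varphi(\xi_s)\,dW^k_s\Big|^2=E\int_0^t\sum_{k>n}S^k_\varphi(\xi_s)^2\,ds.$$
The right side tends to $0$ as $n\to\infty$, by dominated convergence. This proves (4) for each $t$. Both sides of (4) are continuous in $t$, so it holds for all $t$ simultaneously. ∎

The proof also shows that every limit point of the laws of the point vortex systems (6) is the law of a solution satisfying (5).

## 4. Proof of Theorem 1

We use only (A.1) and (A.2). Let $m\le M$ be the mass of $\mu_0$. If $m=0$, take $\xi=0$. Otherwise apply Theorem 2 with $b=0$. Assumption (A.1) gives (L), and (A.2) gives $\mathcal A=\frac c2\Delta$.

The resulting process is non-negative and has mass $m$. It is continuous and adapted, hence progressively measurable. By (5) and Lemma 3,
$$\mathbb E\int_0^T\|\xi_t\|_{H^{-1}}^2\,dt\le CT\Lambda_T<\infty.$$

Since the $\sigma_k$ are divergence-free, (4) is equation (3) tested against $\varphi$. It remains to read it as an identity in $H^{-4}$. Because $H^4\subset C^2$, the functionals $\varphi\mapsto B_\varphi(\xi_s)$ and $\varphi\mapsto S^k_\varphi(\xi_s)$ belong to $H^{-4}$. Their norms are at most $C(m^2+cm)$ and $Cm\|\sigma_k\|_\infty$ respectively. They are progressively measurable when tested against any $\varphi$, and hence as processes in the separable space $H^{-4}$.

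So the integrals in (3) exist as continuous $H^{-4}$-valued processes. Applying (4) to a countable set of smooth functions that is dense in $H^4$ gives (3) for all $t\le T$, outside a single null set. ∎

**Remark (assumptions on the noise).** For divergence-free $\sigma_k$, the Itô form of (1) is (4) with $\mathcal A=\frac12\sum_k(\sigma_k\cdot\nabla)^2$. This corresponds to
$$b=\tfrac12\sum_k(\sigma_k\cdot\nabla)\sigma_k=\tfrac12\operatorname{div}\sum_k\sigma_k\otimes\sigma_k.$$
Theorem 2 therefore solves (1) whenever (A.1) holds and this $b$ is Lipschitz. Under (A.2) we have $b=0$, so (A.3) is not needed even to identify (3) as the Itô form of (1). If $\sum_k\|\sigma_k\|_{C^2}^2<\infty$, then $b\in C^1$, and neither (A.2) nor (A.3) is needed. We make no claim under (A.1) alone, where $b$ may be merely continuous.
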